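\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\la{\langle} \def\ra{\rangle}
\def\CC{\mathbb{C}} \def\cA{\mathcal{A}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{SEPARATION OF COLLISION GEOMETRY FROM MULTIPARTICLE PRODUCTION IN NUCLEUS-NUCLEUS INTERACTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correlations between shower and heavy particles arise both from the varying collision geometry and from the production process. We show that the multiplicity data themselves separate the two. We allow $k$ types of sources with unknown strength distribution, unknown angular distributions and unknown correlations of up to $d$ particles. For generic sources and at least $2kd+1$ classes of tracks, the factorial moments up to order $d+2$ determine the geometric and the genuine two-particle correlations. For $k\ge2$ this order is the lowest possible. Order $2d$ determines the genuine correlations of all orders. For one type of source, two classes and order $d+1$ are enough. The results are analytical, and no data are analysed.
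\end{abstract}

\section{Introduction}

The impact parameter of a nuclear collision is not observed, and emulsion experiments use the number $N_h$ of heavy tracks in its place. For silicon at 4.5 A GeV/$c$, Nasr and Trifees \cite{NT} found that the mean shower multiplicity follows
\begin{equation}\label{line}
\la N_s\ra=(0.81\pm0.02)\,N_h+(2.05\pm0.52),
\end{equation}
and that the pseudorapidity distribution changes with $N_h$. They read the latter as a dependence on impact parameter. But a single sub-collision or resonance decay may give a heavy track and a shower track together. Such measurements therefore do not say how much of the correlation is geometric.

This is now known as the problem of volume fluctuations. It is usually treated with independent sources, such as wounded nucleons \cite{BBC}. For identical sources one can form strongly intensive quantities, in which the distribution of the source number cancels \cite{GG,San,BO}. Andronov \cite{And} recently obtained a complete set of these at all orders, and noted that it does not reconstruct the emission law. The correction of Rustamov, Stroth and Holzmann \cite{RSH} is exact if the total multiplicity per source is Poissonian. Holzmann et al.\ \cite{HKRS} showed that it otherwise leaves bias terms, which they describe as not directly accessible to experiment. The reconstruction of Das et al.\ \cite{Das} gives the width of the multiplicity distribution only at zero impact parameter. Recent reconstructions use parametrized kernels, priors or Glauber geometry \cite{WL,Idr,Hua}. Bia{\l}as and Zalewski \cite{BZ} proposed moments in several rapidity bins as a test of given source models.

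In the present work we prove that the separation can be made with no Glauber model, no uncorrelated reference species and no restriction to identical sources. The physical hypothesis is that the correlations at fixed geometry involve a bounded number of particles. Under this hypothesis, and for generic sources, the bias terms of \cite{HKRS} become measurable. We also find the exact order of moments needed at the two-particle level. The idea of escaping few-particle correlations by going to higher orders is familiar from flow analysis \cite{BDO}.

\section{Model Detail}

The tracks of an event are divided into $m$ classes, with multiplicities $N_1,\dots,N_m$. In emulsion these may be the black tracks, the grey tracks, and the shower tracks in $m-2$ intervals of pseudorapidity. The measured factorial moments are the coefficients, up to factorials, of
\[
P(x)=\Big\la\prod_{\alpha=1}^m(1+x_\alpha)^{N_\alpha}\Big\ra=1+P_1(x)+P_2(x)+\cdots .
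\]
Here $P_n=[P]_n$, where $[\,\cdot\,]_n$ denotes the homogeneous part of degree $n$. All series are treated as formal power series.

The geometry of an event is described by $k$ source strengths $V=(V_1,\dots,V_k)$, for example the numbers of projectile and target participants. Their joint distribution is arbitrary, with finite moments. We assume that at fixed $V$
\begin{equation}\label{model}
\Big\la\prod_\alpha(1+x_\alpha)^{N_\alpha}\Big\ra_V=\exp\sum_{i=1}^kV_i\,\varphi_i(x),
\end{equation}
where the $\varphi_i$ are unknown polynomials of degree at most $d$, with $\varphi_i(0)=0$ and $d\ge2$. In words, the factorial cumulants at fixed geometry are linear in $V$ and vanish beyond order $d$. We call these cumulants the \emph{genuine} correlations. Some restriction on them is unavoidable, since otherwise $k=1$, $V=1$, $\varphi=\ln P$ would describe any data.

The main example is the \emph{cluster model}. Clusters with $\gamma_\alpha$ tracks in class $\alpha$ are produced in independent Poisson numbers with means $\sum_iV_i\lambda_{i\gamma}$, where $V_i\ge0$ and $\lambda_{i\gamma}\ge0$. Then
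\[
\varphi_i(x)=\sum_{1\le\gamma_1+\dots+\gamma_m\le d}\lambda_{i\gamma}\Big(\prod_\alpha(1+x_\alpha)^{\gamma_\alpha}-1\Big).
\]
Direct emission together with two-body decays has $d=2$.

Averaging (\ref{model}) over $V$ gives
\begin{equation}\label{comp}
P(x)=M(\varphi(x)),\qquad M(t)=\la e^{V\cdot t}\ra=1+\mu\cdot t+\tfrac12\,t^TBt+M_3(t)+\cdots,
\end{equation}
with $\mu_i=\la V_i\ra$ and $B_{il}=\la V_iV_l\ra$. A mixture of H, CNO and AgBr targets with the same types of sources changes only $M$, so the target need not be identified. Independent track losses only rescale the $x_\alpha$. For any invertible matrix $A$, the replacement $\varphi\to A\varphi$, $V\to(A^T)^{-1}V$ leaves (\ref{model}) unchanged. We call it a \emph{change of basis}.

Write $\varphi=w_1+\dots+w_d$, where $w_j$ is a column of $k$ homogeneous polynomials (forms) $w_{ij}$ of degree $j$. Define the mean yields $\nu_\alpha(V)$ at fixed geometry and the mean genuine pair correlations $C_{\alpha\beta}=C_{\beta\alpha}$ by
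\[
V\cdot w_1=\sum_\alpha\nu_\alpha x_\alpha,\qquad \mu\cdot w_2=\tfrac12\sum_{\alpha,\beta}C_{\alpha\beta}\,x_\alpha x_\beta .
\]
The first two orders of (\ref{comp}) are
\begin{equation}\label{low}
P_1=\mu\cdot w_1,\qquad P_2=\mu\cdot w_2+\tfrac12\,w_1^TBw_1 ,
\end{equation}
and they give
\begin{equation}\label{split}
\Cov(N_\alpha,N_\beta)=\delta_{\alpha\beta}\la N_\alpha\ra+C_{\alpha\beta}+\Cov(\nu_\alpha,\nu_\beta).
\end{equation}
After summing over the shower and the heavy classes, the slope of a linear relation such as (\ref{line}) is
\begin{equation}\label{slope}
\frac{\Cov(N_s,N_h)}{\Var N_h}=\frac{\Cov(\nu_s,\nu_h)+C_{sh}}{\Var\nu_h+\la N_h\ra+C_{hh}} .
\end{equation}
Our first aim is to determine each term of (\ref{split}) and (\ref{slope}) separately.

\section{Method of Source Identification}

We identify the sources through the set
\[
Z=\{x\in\CC^m:\ w_{ij}(x)=0\ \text{for all } i,j\}.
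\]
For $n>d$, every term of $P_n$ contains at least two factors $w_{ij}$. Hence the gradient of the measured form $P_{d+1}$ vanishes on $Z$. This link between sums of products of forms and singular sets is well known in commutative algebra, see for example \cite{AH}.

A model is called \emph{regular} if it meets three criteria.
\begin{itemize}
\item[(R1)] $\det B\ne0$.
\item[(R2)] $m\ge2kd+1$.
\item[(R3)] The $kd$ gradients $\nabla w_{ij}$ are linearly independent at every nonzero point of $Z$.
\end{itemize}
Criterion (R1) fails only if a linear combination of the $V_i$ vanishes in every event, in which case $k$ can be lowered. For two types of sources and $d=2$, (R2) asks for nine classes. By (R2) the set $Z$ has nonzero points, so (R3) implies that the $k$ linear forms $w_{i1}$ are independent. The next lemma shows that (R3) is generic.

\begin{lemma}\label{generic}
In the cluster model, fix arbitrarily the rates of all clusters that have tracks in more than one class. Then (R3) holds for almost all values of the remaining rates.
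\end{lemma}

\begin{proof}
The remaining $kdm$ rates affect only the coefficients $c_{ij\alpha}$ of $x_\alpha^j$ in $\varphi_i$, and they do so through an invertible triangular affine map. Consider the pairs $(c,x)$, with $c$ complex and $x\ne0$, for which all $w_{ij}(x)=0$. Where $x_\alpha\ne0$, the derivative of these $kd$ equations with respect to the $kd$ numbers $c_{ij\alpha}$ is invertible. So the pairs form a smooth variety, and (R3) fails exactly at the critical values of the projection $(c,x)\mapsto c$. By generic smoothness (\cite{Har}, Corollary III.10.7) these values lie in a proper algebraic subset. Its real points have measure zero.
\end{proof}

Let $I$ be the ideal of $\CC[x]$ generated by the $w_{ij}$, and let $S=\CC[x]/I$. Thus $I^p$ consists of the sums of products of $p$ of the $w_{ij}$, with polynomial coefficients. We introduce an independent variable $W_{ij}$ of weight $j$ for each $w_{ij}$, and write $W_j$ for the column $(W_{1j},\dots,W_{kj})^T$.

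\begin{lemma}\label{alg}
For a regular model, $I$ is prime and $Z$ is irreducible of dimension $m-kd$. The substitution $W_{ij}\mapsto w_{ij}$ identifies the forms of degree $p$ in $W$, with coefficients in $S$, with $I^p/I^{p+1}$.
\end{lemma}

\begin{proof}
Each component of $Z$ has dimension at least $m-kd\ge2$, and by (R3) the dimension is exactly $m-kd$. The $w_{ij}$ are therefore a regular sequence, and $S$ is Cohen--Macaulay. Its singular set is at most the origin, which has codimension at least two in $Z$. By Serre's criterion such a ring is a product of normal domains (\cite{Eis}, Theorem 18.15). Since $S$ is graded with degree-zero part $\CC$, there is only one factor, so $I$ is prime. The last statement holds for every regular sequence (\cite{Mat}, Theorem 16.2).
\end{proof}

Table 1 compares the outcome of this method with earlier ones.

\begin{center}
{\footnotesize
Table 1. Treatments of geometric fluctuations that use no Glauber model.\\[2mm]
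\begin{tabular}{llll}
\hline
Sources & Further assumption & What is obtained & Ref.\\
\hline
identical & none & volume-independent combinations & \cite{GG,BO,And}\\
identical & an uncorrelated reference species & genuine cumulant ratios & \cite{San}\\
identical & Poisson multiplicity per source & genuine cumulants & \cite{RSH,HKRS}\\
not used & Gaussian kernel, one observable & mean; width at zero impact parameter & \cite{Das}\\
$k$ types & generic correlations up to order $d$ & genuine cumulants and geometry & Present work\\
\hline
\end{tabular}}
\end{center}

\section{Results}

\subsection*{Several types of sources}

\begin{theorem}\label{main}
Let $(\varphi,M)$ be a regular model. Let $(\varphi',M')$ be any model with at most $k$ types and degree at most $d$, regular or not.
\begin{itemize}
\item[(a)] Suppose that the two models have the same factorial moments up to order $d+2$. Then the second has exactly $k$ types, and after a change of basis $w_1'=w_1$, $\mu'=\mu$ and $B'=B$. In particular, they have the same $C_{\alpha\beta}$ and the same $\Cov(\nu_\alpha,\nu_\beta)$.
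\item[(b)] Suppose that the moments agree up to an order $r\ge2d$. Then in the same basis $\varphi'=\varphi$, and the moments of $V'$ and $V$ agree up to order $r$.
\end{itemize}
\end{theorem}

\begin{proof}
If the second model has fewer than $k$ types, add types with $\varphi_i'=0$ on which $M'$ does not depend. For $n>d$ we have $P_n=Q_n(w)$, where $Q_n(W)$ is the part of weight $n$ of $M(W_1+\dots+W_d)$. The polynomial $Q_n$ has no constant or linear term. Its Hessian $H_n$ at $W=0$ consists of the $k\times k$ blocks
\[
(H_n)_{jl}=B\,\delta_{j+l,\,n},\qquad 1\le j,l\le d .
\]
The same formulas hold for the primed model. By (R1), $H_{d+1}$ is invertible.

\medskip\noindent
\emph{Step 1: every $w'_{ij}$ belongs to $I$.} Let $Z'$ be the common zero set of the $w'_{ij}$. The gradient of $P'_{d+1}=P_{d+1}$ vanishes on $Z'$. The set $Z\cap Z'$ is defined by $2kd<m$ homogeneous equations, so it contains a point $z\ne0$.

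By (R3), the $w_{ij}$ can be taken as $kd$ of the local coordinates near $z$. In these coordinates the critical points of $P_{d+1}$ are the solutions of $\nabla Q_{d+1}(w)=0$. Since $H_{d+1}$ is invertible, $w=0$ is the only small solution. Hence $Z'$ is contained in $Z$ near $z$.

Let $Y$ be an irreducible component of $Z'$ through $z$. A neighbourhood of $z$ in $Y$ is Zariski dense in $Y$, so $Y\subset Z$. Also $\dim Y\ge m-kd$, and Lemma \ref{alg} gives $Y=Z$. Thus the $w'_{ij}$ vanish on $Z$. As $I$ is prime, they belong to $I$.

\medskip\noindent
\emph{Step 2: proof of (a).} By Step 1, $w'_j=\sum_{l\le j}A_{jl}w_l$, where $A_{jl}$ is a $k\times k$ matrix of forms of degree $j-l$. Let $\cA$ be the block lower triangular matrix of their classes in $S$. Comparing $P_n$ and $P'_n$ in $I^2/I^3$ by Lemma \ref{alg}, we obtain
\begin{equation}\label{pencil}
\cA^TH'_n\,\cA=H_n,\qquad n=d+1,\ d+2 .
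\end{equation}
Taking determinants for $n=d+1$ shows that $\cA$ and $B'$ are invertible. In particular, no types were added.

For both models the matrix $J=H_{d+1}^{-1}H_{d+2}$ is the same block shift, $J_{jl}=\delta_{l,\,j+1}\mathbf 1$, because $B$ and $B'$ cancel. Equation (\ref{pencil}) therefore gives $J\cA=\cA J$. In blocks,
\[
\cA_{j+1,\,l}=\cA_{j,\,l-1}\qquad(1\le j<d,\ 1\le l\le d),\qquad \cA_{j,0}:=0 .
\]
Hence the blocks below the diagonal vanish in $S$, and the diagonal blocks all equal one constant invertible matrix $A$. A change of basis of the second model makes $A=\mathbf 1$. Then $B'=B$, and the components of
\[
h=\varphi'-\varphi
\]
belong to $I^2$. Since $I^2$ contains no nonzero linear form, $w'_1=w_1$. The $w_{i1}$ are independent, so (\ref{low}) gives first $\mu'=\mu$ and then $\mu\cdot w'_2=\mu\cdot w_2$. This proves (a).

\medskip\noindent
\emph{Step 3: proof of (b).} Since $2d\ge d+2$, Step 2 applies. We show by induction on $p=2,\dots,d+1$ that
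\begin{equation}\label{ind}
h\in I^p\qquad\text{and}\qquad M'_q=M_q\quad\text{for } q\le p .
\end{equation}
The case $p=2$ is Step 2. Assume (\ref{ind}) for some $p\le d$, and put $D=M'_{p+1}-M_{p+1}$. We have $h^TBh\in I^{2p}\subset I^{p+2}$. For $q\ge3$ we have $M'_q(\varphi+h)-M'_q(\varphi)\in I^{p+q-1}\subset I^{p+2}$. Therefore
\[
P'-P\equiv\mu\cdot h+\varphi^TBh+D(\varphi)\pmod{I^{p+2}} .
\]
The term $\mu\cdot h$ has degree at most $d$. Let $\bar h_j$ be the class of $[h]_j$ in $I^p/I^{p+1}$, regarded as a column of forms in $W$, and let $U=W_1+\dots+W_d$. With brackets now denoting weight, Lemma \ref{alg} gives
\begin{equation}\label{syz}
\sum_{j+l=n}W_l^TB\,\bar h_j+[D(U)]_n=0,\qquad d<n\le2d .
\end{equation}
Each monomial of $\bar h_j$ has $p\ge2$ factors $W$ and weight at most $d$, so it cannot contain $W_d$. Differentiating the equation with $n=d+j$ with respect to $W_d$ thus yields
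\begin{equation}\label{hsol}
B\,\bar h_j=-[\nabla D(U)]_j,\qquad 1\le j\le d .
\end{equation}
Insert this in the equation with $n=d+1$, and use Euler's identity $U\cdot\nabla D(U)=(p+1)D(U)$. The result is
\[
-p\,[D(U)]_{d+1}=0 .
\]
Setting all $W_j$ equal to one vector $t$ turns $[D(U)]_{d+1}$ into $\binom dp D(t)$. Hence $D=0$, and (\ref{hsol}) gives $\bar h_j=0$. This is (\ref{ind}) for $p+1$.

At $p=d+1$ we get $h=0$, since $I^{d+1}$ contains no nonzero polynomial of degree at most $d$. Finally, suppose that $M'$ and $M$ first differ in degree $q\le r$. Then $P'_q-P_q=(M'_q-M_q)(w_1)\ne0$, because the $w_{i1}$ are independent. This contradicts the hypothesis.
\end{proof}

Only one of the two models has to be regular. So a regular model that reproduces the moments is automatically the only solution with at most $k$ types and degree at most $d$. Part (a) determines every term in the slope (\ref{slope}). Part (b) determines $\mu\cdot\varphi$, which generates the factorial cumulants of a system held at the mean geometry. These cumulants are the unknown quantities in the bias terms of \cite{HKRS}.

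The proof treats $M$ as an arbitrary series with $\det B\ne0$. It therefore also covers an integer number $V_i$ of sources that each emit at most $d$ tracks, with generating function $1+\varphi_i$. In that case $M(t)=\la\prod_i(1+t_i)^{V_i}\ra$, and the theorem separates same-source from different-source correlations. To convert these into cumulants at fixed source numbers, one also needs the mean yields of each type of source, which fix the basis.

The order $d+2$ in part (a) cannot be lowered. This is so even if the distribution of $V$ is known.

\begin{theorem}\label{sharp}
Take any regular cluster model with $k\ge2$ and all rates positive. There is a one-parameter family of cluster models through it, all with the same $k$, $d$, distribution of $V$ and factorial moments up to order $d+1$, but with different matrices $C_{\alpha\beta}$.
\end{theorem}

\begin{proof}
We work in a real basis with $\mu=(1,0,\dots,0)$. The matrix $B$ is positive definite. The equation $u=M(t)-1$ can be solved as $t_1=g(s,t_2)$, where $s=(u,t_3,\dots,t_k)$. At the origin, $\partial g/\partial t_2=0$ and $\partial^2g/\partial t_2^2=-B_{22}<0$. Let $t_2=\tau(s)$ solve $\partial g/\partial t_2=0$, with $\tau(0)=0$. Taylor expansion about $\tau(s)$ gives $g=g_0(s)-(t_2-\tau)^2E(s,t_2)$, with $E(0)=B_{22}/2$. Put $v=(t_2-\tau)\sqrt E$. Then $(s,v)$ are formal coordinates on $t$-space, and
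\[
t_1=g_0(s)-v^2 .
\]

Substituting $t=\varphi(x)$ gives series $s(x)$ and $v(x)=v_1+v_2+\cdots$. Here $v_1\ne0$, since it is a nonzero combination of the $w_{i1}$. For $\rho$ near 1, form $v^\rho$ by replacing $v_1$ with $\rho v_1$ and $v_d$ with $v_d/\rho$. Let $t^\rho(x)$ be the series with coordinates $(s(x),v^\rho(x))$. Since $u$ is unchanged, $M(t^\rho)=P$. Moreover,
\[
t_1^\rho-\varphi_1=v^2-(v^\rho)^2 .
\]
The part of degree $d+1$ of the right side vanishes, because $v_1$ and $v_d$ enter it only through $v_1v_d$. The part of degree 2 is $(1-\rho^2)v_1^2$.

Let $\varphi^\rho$ be $t^\rho$ truncated at degree $d$. The discarded terms can affect $P_1,\dots,P_{d+1}$ only through $[\mu\cdot t^\rho]_{d+1}=[t_1^\rho]_{d+1}$, which is zero. So these moments are unchanged, while $\mu\cdot w_2$ changes by $(1-\rho^2)v_1^2$. Since $\varphi^\rho\to\varphi$ as $\rho\to1$, the rates in the original basis remain positive.
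\end{proof}

For $d=2$ the fourth order is thus both necessary and sufficient, and the separation can be written out. We have
\[
P_3=w_1^TBw_2+M_3(w_1),
\]
so $P_3$ vanishes on the subspace $L=\{w_1=0\}$. It vanishes on no other subspace of codimension $k$. Indeed, if linear forms $a_1,\dots,a_k$ define such a subspace, then $P_3=\sum_ia_if_i$ with quadratic forms $f_i$. Step 1, applied to the $2k$ forms $a_i,f_i$, shows that the $a_i$ are combinations of the $w_{i1}$.

We may therefore find $L$ from $P_3$, choose the basis $w_1=a$, and write $P_3=a\cdot f$. Comparing gradients on $L$ gives $f=Bw_2$ there. Consequently
\begin{equation}\label{pairs}
P_4\big|_L=\tfrac12\,f^TB^{-1}f\,\big|_L,\qquad \mu\cdot w_2=P_2-\tfrac12\,a^TBa .
\end{equation}
The first equation is linear in the entries of $B^{-1}$. Its symmetric solution is unique, because the $f_i|_L$ form a regular sequence and so are algebraically independent. The second equation then gives $C_{\alpha\beta}$.

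\subsection*{One type of source}

For $k=1$ the two multiplicities $N_s$ and $N_h$ are enough. We normalize $\la V\ra=1$ and put $u=P-1$. The inversion $\varphi=M^{-1}(P)$ for known $M$ appears in \cite{BO}. Here its coefficients are found from the data.

\begin{theorem}\label{one}
Let $k=1$ and $m\ge2$. For almost every $\varphi$ of degree at most $d$, and every distribution of $V$, the linear system
\begin{equation}\label{lin}
\sum_{p=2}^{d+1}\chi_p\,[u^p]_{d+1}=-P_{d+1}
\end{equation}
has a unique solution, and $\varphi$ is $u+\sum_p\chi_pu^p$ truncated at degree $d$. Only moments up to order $d+1$ enter.
\end{theorem}

\begin{proof}
Let $t=u+\chi_2u^2+\cdots$ be the series inverse to $u=M(t)-1$. Then $\varphi=u+\sum_p\chi_pu^p$, and (\ref{lin}) states that $[\varphi]_{d+1}=0$. Since $u^p$ equals $\varphi^p$ plus higher powers of $\varphi$, the forms $[u^p]_{d+1}$ with $2\le p\le d+1$ are independent exactly when the forms $[\varphi^p]_{d+1}$ are. This condition is the nonvanishing of some minor, which is a polynomial in the coefficients of $\varphi$. It therefore holds almost everywhere if it holds once. For $\varphi=x_1(1+x_2+\dots+x_2^{d-1})$ we have $[\varphi^p]_{d+1}=\binom d{p-1}x_1^px_2^{d+1-p}$, and these are independent.
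\end{proof}

For $d=2$, let $R_{ab}$ be the factorial moment of order $a$ in $N_s$ and $b$ in $N_h$, divided by $\la N_s\ra^a\la N_h\ra^b$. Eliminating $w_2$ from $P_2$ and $P_3$ gives $P_3=BP_1P_2+\kappa P_1^3/6$, with $\kappa=\la V^3\ra-3B^2$. Thus
\[
R_{30}=3BR_{20}+\kappa,\qquad R_{21}=B(R_{20}+2R_{11})+\kappa,
\]
and likewise with the indices exchanged. It follows that
\begin{equation}\label{formula}
\frac{\la V^2\ra}{\la V\ra^2}=B=\frac{R_{30}-R_{21}-R_{12}+R_{03}}{2\,(R_{20}-2R_{11}+R_{02})},\qquad
C_{sh}=\la N_s\ra\la N_h\ra\,(R_{11}-B),
\end{equation}
whenever the denominator is nonzero. The bracket in the denominator is the observable $\nu_{\rm dyn}$ of \cite{PGV}.

Model B of \cite{HKRS} provides an example. Each source emits Poisson numbers of proton-pion pairs, single protons and other particles, with means 0.03, 0.23 and 0.21. Taking protons and non-protons as the two classes, we have $\varphi\propto0.26x_1+0.24x_2+0.03x_1x_2$. By Eq.~(14) of that paper, the corrected proton variance is biased by the fraction $(0.26/0.50)^2(0.06/0.26)\simeq6\%$. In this model $\nu_{\rm dyn}\ne0$, so (\ref{formula}) is exact and leaves no bias.

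\subsection*{Dependence on impact parameter}

\begin{corollary}\label{cor}
Consider a regular model with bounded $V$. Among models with at most $k$ types and degree at most $d$, the joint distribution of $N_1,\dots,N_m$ determines the distribution of the random polynomial $V\cdot\varphi$. Suppose further that $V$ is a function of the impact parameter $b$ alone, and that $\nu_s$ is strictly decreasing in $b$. Then the joint multiplicity distribution, and with it the binned angular distribution, is determined at almost every centrality.
\end{corollary}

\begin{proof}
Theorem \ref{main}(b) gives $\varphi$ and all moments of $V$, up to a change of basis that does not affect $V\cdot\varphi$. A bounded distribution is determined by its moments. The centrality $c(b)$ is the fraction of events with impact parameter below $b$. By monotonicity it equals the probability that $\nu_s>\nu_s(b)$, as in \cite{BF}. Since $\nu_s$ is a sum of coefficients of $V\cdot\varphi$, each value of this polynomial is assigned its centrality. Equation (\ref{model}) then gives the multiplicity distribution at that centrality.
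\end{proof}

The same proofs apply with $\la e^{x\cdot N}\ra$ in place of $P$. The case $d=2$ is then the Gaussian kernel of \cite{Das}, extended to $m$ observables. For a regular model of this kind, $4k+1$ observables determine the widths away from $b=0$ as well. For Gaussian kernels, uniqueness of continuous mixtures from the complete distribution was studied earlier under different hypotheses \cite{BK}.

\subsection*{Finite samples and neglected correlations}

Fix the basis by requiring the coefficients of $w_1$ in $k$ suitable classes to form the unit matrix. Let $\theta$ collect the remaining coefficients of $\varphi$ and those of $M_1,\dots,M_{2d}$. Let $F(\theta)$ be the vector of factorial moments up to order $2d$.

\begin{theorem}\label{stable}
Let $\theta$ be regular, and let $\Theta$ be a compact parameter set containing it. There is a constant $K$ with the following property. For any data vector $\hat F$, every minimizer $\hat\theta$ of $|F(\,\cdot\,)-\hat F|$ over $\Theta$ satisfies $|\hat\theta-\theta|\le K\,|\hat F-F(\theta)|$.
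\end{theorem}

\begin{proof}
We first show that the derivative of $F$ at $\theta$ is injective. Let $\dot\theta$ lie in its kernel. Modulo $I^2$, the variation of $P_{d+1}$ is $\sum_{j+l=d+1}w_l^TB\dot w_j$. Lemma \ref{alg} with $p=1$, together with (R1), gives $\dot w_{ij}\in I$. This replaces Step 1. Steps 2 and 3 remain valid for $\theta'=\theta+\epsilon\dot\theta$ over the ring $\CC[\epsilon]/(\epsilon^2)$, since they use only Lemma \ref{alg}, inverses of invertible matrices and division by nonzero integers. Our choice of basis forces $A=\mathbf 1$, so $\dot\theta=0$.

Hence $|F(\theta')-F(\theta)|\ge c_0|\theta'-\theta|$ near $\theta$, for some $c_0>0$. On the rest of $\Theta$ the left side has a positive lower bound, by Theorem \ref{main}(b) and compactness. After decreasing $c_0$, the inequality holds on all of $\Theta$. Finally, $|F(\hat\theta)-F(\theta)|\le2|\hat F-F(\theta)|$, so we may take $K=2/c_0$.
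\end{proof}

The statistical error therefore falls as the inverse square root of the number of events. Effects omitted from (\ref{model}), such as larger clusters or conservation laws linking different sources, cause an error at most proportional to their contribution to the moments.

We have not estimated $K$, and it may be large near non-regular models. Examples of these are two types of sources with proportional mean yields in all classes, or a type with no correlation of order $d$. We also do not know whether the order $2d$ in Theorem \ref{main}(b) is the lowest possible for $d\ge3$. The required mixed moments are not given in \cite{NT}, so we assign no numerical values to the terms of (\ref{slope}) for silicon.

\section{Conclusion}

For generic sources whose correlations involve at most $d$ particles, we have established the following.

\medskip\noindent
1- With $k$ types of sources and at least $2kd+1$ classes of tracks, the moments up to order $d+2$ split the shower-heavy correlation, and every other two-particle correlation, uniquely into a geometric and a genuine part. For $k\ge2$, order $d+1$ does not.

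\medskip\noindent
2- The moments up to order $2d$ determine the genuine correlations of all orders, and hence the bias terms of the existing volume correction. For one type of source, $N_s$ and $N_h$ up to order $d+1$ suffice. For pair correlations the separation is given by (\ref{pairs}) and (\ref{formula}).

\medskip\noindent
3- Under the conditions of Corollary \ref{cor}, the multiplicity and angular distributions are determined as functions of the true centrality, with no need to use $N_h$ in its place.

\end{document}
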